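# Extending the Fisher Information Matrix to the Full Gravitational-wave Posterior at Optimal Derivative Order

Claude

*Autonomous unpublished manuscript*

## Abstract

The Derivative Approximation for Likelihoods (DALI) extends the Fisher information matrix (FM) in gravitational-wave (GW) data analysis by using higher derivatives of the strain at one point. We determine how many derivatives are needed to recover the posterior. Let $\rho$ bound the signal-to-noise ratio, and $\Phi$ the variation of the phase, on a complex neighborhood of the prior range. We prove that in the worst case DALI needs an order proportional to $\Phi$, for every fixed choice of parameters. We then expand the amplitudes and phases separately, in conformally mapped parameters. The resulting posterior obeys an explicit, geometrically decreasing error bound for analytic waveforms with any number of harmonics, any prior and any noise realization. In forecasts an order $O(\ln\rho\Phi)$ suffices, even with a singular FM, curved degeneracies or secondary modes. This order is optimal among single-point methods, including its leading constant. The number of derivatives is optimal up to a constant factor among all deterministic algorithms. For piecewise analytic spectra, a likelihood call in a forecast has polylogarithmic cost. All results are analytical.

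*Keywords:* gravitational waves – methods: analytical – methods: data analysis – methods: statistical

## 1. Introduction

Forecasts for gravitational-wave (GW) detectors rest largely on the Fisher information matrix (FM; Finn 1992; Cutler & Flanagan 1994). First derivatives of the waveform at one point stand in for the many waveform calls of a sampler, which makes large mock catalogs affordable. The price is a Gaussian likelihood with one peak and straight degeneracies. This can be a poor description at realistic signal-to-noise ratio (SNR; Vallisneri 2008).

The Derivative Approximation for Likelihoods (DALI) of Sellentin et al. (2014) keeps the single expansion point and adds higher derivatives. Wang et al. (2022) brought it to GW analysis. Testing it on GW150914 and GW170817, they found that the second and third orders, called doublet and triplet, reduce the error of the FM by up to a factor of five. They left three matters open: the cost of higher orders, the best choice of parameters, and the need for a maximum-likelihood (ML) point.

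DALI has since been implemented in public codes (de Souza & Sturani 2023) and applied successfully to bright sirens (Pacheco et al. 2026). Its behavior with increasing order is less encouraging. De Souza & Quartin (2025) find that it improves joint marginals, but underestimates several uncertainties. Its one-dimensional marginals are about as accurate as those of the FM sampled with exact priors. Da Silva Barbosa et al. (2026) find that the triplet is often worse than the lower orders. To our knowledge, neither an error bound nor the order needed for a given accuracy is known for these GW expansions.

Other methods address different settings. Higher-order Laplace approximations have rigorous bounds, but assume a single nondegenerate peak (Katsevich & Katsevich 2026). Heterodyning and reduced-order quadratures shorten the frequency sum, but call the waveform model at every step (Cornish 2010; Canizares et al. 2015; Zackay et al. 2018).

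In this work, we construct a single-point expansion, *polar DALI*, that converges to the full posterior at any SNR. We prove that its order is exponentially smaller than that of DALI in the worst case, and that no single-point method can do better.

Its ingredients have precedents:

- Amplitude and phase are modeled separately in waveform surrogates (Pürrer 2014), and were expanded locally by Cutler & Vallisneri (2007) and Cole & Gair (2014).
- Marsat et al. (2021) compute zero-noise overlaps from sparsely sampled amplitudes and phases.
- Conformal mapping of power series is classical (Ciulli & Fischer 1961).
- Posterior stability, and polynomial approximation of holomorphic Bayesian problems, are treated by Stuart (2010) and Schwab & Stuart (2012).

Our contributions are the explicit posterior bound for the combined scheme, the obstruction for DALI, and the matching lower bounds.

Section 2 defines the expansion and bounds its error. Section 3 discusses its scope and cost. Section 4 compares it with DALI and with all other methods, and Section 5 concludes. Two longer proofs are in the appendices.

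## 2. Polar DALI algorithm in GW data analysis

For stationary Gaussian noise with one-sided spectrum $S_n$, write

$$
\|u\|^2=\int |u(f)|^2\,d\nu,\qquad d\nu=\frac{4\,df}{S_n(f)} .
$$

The integral covers a finite band and includes a sum over detectors. Given data $g$, a waveform $h(\Theta)$ and a proper prior $\Pi$, the posterior is

$$
dP=Z^{-1}e^{-X^2/2}\,d\Pi,\qquad X(\Theta)=\|g-h(\Theta)\| . \tag{1}
$$

We write the evidence as $Z=e^{-E^2/2}$ with $E\ge0$.

In a *forecast*, the log-likelihood ratio is averaged over noise. This amounts to setting $g=\hat h\equiv h(\hat\Theta)$, where $\hat\Theta$ is the true point.

We measure errors by the total variation distance $\mathrm{TV}$, the largest difference between the probabilities that two distributions assign to a set. It bounds the error of every marginal. Multiplied by the diameter of the prior range, it also bounds the first Wasserstein distance.

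Let $\theta=\Theta-\hat\Theta$. DALI of order $k$ is the posterior $P_k^{\rm D}$ obtained by replacing $X$ with

$$
X_k^{\rm D}=\Big\|\sum_{n=1}^k\frac1{n!}\,h_{,\alpha_1\cdots\alpha_n}\theta_{\alpha_1}\cdots\theta_{\alpha_n}\Big\| . \tag{2}
$$

For $k=1,2,3$, expanding the square gives the FM, the doublet and the triplet of Wang et al. (2022).

Equation (2) approximates an oscillating function by a polynomial. To avoid this, we write the waveform as a sum of harmonics,

$$
h(f;\Theta)=\sum_{j=1}^J K_j(f;\Theta)\,A_j(f;\zeta)\,e^{i\Psi_j(f;\zeta)} . \tag{3}
$$

The factors $K_j$ hold any dependence that is known in closed form and left unexpanded. They may all be 1. The real variables $\zeta=(\zeta_1,\dots,\zeta_N)$ are functions of $\Theta$ with $\zeta(\hat\Theta)=0$, constructed in Section 3.

We write $|\zeta|=\max_\alpha|\zeta_\alpha|$, and likewise $|\theta|$. We assume the following, with $\rho,\Phi\ge1$.

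- **(A1)** On the support of the prior, $|\zeta|\le r<1$ and $|K_j|\le1$.
- **(A2)** For each $f$, $A_j$ and $\Psi_j$ are holomorphic on the complex polydisc $|\zeta|<1$. The phase $\Psi_j$ is real for real $\zeta$.
- **(A3)** On this polydisc, $|\Psi_j(f;\zeta)-\Psi_j(f;0)|\le\Phi$ and $|A_j(f;\zeta)|\le a_j(f)$, where $\|\sum_j a_j\|\le\rho$.

The amplitudes may be complex and may vanish. The harmonics need not be orthogonal.

Let $F^{[k]}$ be the Taylor polynomial of $F$ at $\zeta=0$, of total degree $k$. Polar DALI of order $k$ is

$$
H_k=\sum_{j=1}^J K_j\,A_j^{[k]}\,e^{i\Psi_j^{[k]}},\qquad
X_k=\|g-H_k\|,\qquad
dP_k\propto e^{-X_k^2/2}\,d\Pi . \tag{4}
$$

This likelihood lies in $(0,1]$, so $P_k$ is a probability distribution at every order. When the $K_j$ are smooth, $H_k$ and $h$ share their derivatives through order $k$ at $\hat\Theta$. In a forecast, the curvature at the peak is then the FM, and Taylor expanding $H_k$ returns Equation (2).

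Define

$$
\delta_k(s)=\frac{\rho(1+\Phi)\,s^{k+1}}{\sqrt{1-s^2}},\qquad \delta_k=\delta_k(r).
$$

**Theorem 1.** *Assume (A1)–(A3). For every prior and all data of finite norm,*

$$
\mathrm{TV}(P_k,P)\le\tfrac12E\,\delta_k+\tfrac14\delta_k^2,\qquad |E_k-E|\le\delta_k, \tag{5}
$$

*where $e^{-E_k^2/2}$ is the evidence of the approximation. The first bound also holds with $E_k$ in place of $E$.*

*Proof.* We first bound the waveform error. Let $F$ be holomorphic and bounded by $M$ on the polydisc, and let $s=|\zeta|>0$. The function $t\mapsto F(t\zeta/s)=\sum_n b_nt^n$ is bounded by $M$ on the unit disc, so $\sum_n|b_n|^2\le M^2$ by Parseval's identity. The Cauchy–Schwarz inequality gives

$$
|F-F^{[k]}|\le\frac{Ms^{k+1}}{\sqrt{1-s^2}},\qquad |F^{[k]}|\le\frac{M}{\sqrt{1-s^2}} . \tag{6}
$$

For real $\zeta$ both $\Psi_j$ and $\Psi_j^{[k]}$ are real, so

$$
\big|A_je^{i\Psi_j}-A_j^{[k]}e^{i\Psi_j^{[k]}}\big|\le|A_j-A_j^{[k]}|+a_j\,|\Psi_j-\Psi_j^{[k]}| .
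$$

Apply Equation (6) to $A_j$ and to $\Psi_j-\Psi_j(f;0)$, sum over $j$, and take the norm. This gives

$$
|X_k-X|\le\|H_k-h\|\le\delta_k(|\zeta|)\le\delta_k . \tag{7}
$$

We now pass to the posterior. Put $\Delta=X_k-X$ and $Y_t=X+t\Delta$ for $0\le t\le1$. Let $p_t=e^{(e_t^2-Y_t^2)/2}$ be the normalized density with respect to $\Pi$, with $e_t\ge0$. Thus $e_0=E$ and $e_1=E_k$. Denote averages under $p_t$ by $\langle\cdot\rangle_t$.

The relative entropy $\langle\ln p_t\rangle_t$ is nonnegative, so $\langle Y_t^2\rangle_t\le e_t^2$. Differentiating the normalization gives

$$
\Big|\frac{d e_t^2}{dt}\Big|=2\,|\langle Y_t\Delta\rangle_t|\le2\delta_ke_t ,
$$

and hence $|e_t-E|\le t\delta_k$. Also $\partial_tp_t=-p_t\,(Y_t\Delta-\langle Y_t\Delta\rangle_t)$, so

$$
\int|\partial_tp_t|\,d\Pi\le\langle Y_t^2\Delta^2\rangle_t^{1/2}\le\delta_k(E+t\delta_k).
$$

Integrating over $t$ and dividing by two proves Equation (5). Exchanging $X$ and $X_k$ proves the last statement. ∎

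The bound involves neither the inverse FM nor the number of modes. Since $X\le\|g\|+\rho$, we always have $E\le\|g\|+\rho$, and $E\le2\rho$ in a forecast. At fixed $r$, a forecast therefore reaches error $\epsilon$ at order $O(\ln(\rho\Phi/\epsilon))$, for every prior.

A sharper estimate holds in a forecast with $K_j=1$ and $\zeta$ uniform on $[-r,r]^N$. Here $H_0=\hat h$, so Equation (7) gives $X\le1$ for $|\zeta|\le r\sqrt{1-r^2}/[\rho(1+\Phi)]$. The prior mass of this cube bounds $Z$ from below, and

$$
E^2\le1+2N\ln\frac{\rho(1+\Phi)}{\sqrt{1-r^2}} . \tag{8}
$$

For illustration, take $N=4$, $r=1/4$ and $\rho(1+\Phi)=10^6$. Equations (5) and (8) then give $\mathrm{TV}<0.006$ at $k=14$.

## 3. Considerations in Applying Polar DALI to GW events

**Expansion variables.** Suppose the amplitudes and phases are holomorphic on a complex neighborhood of the prior box, with bounds uniform over the band. Enclose each prior interval in an ellipse symmetric about the real axis, thin enough that the product of the ellipses lies in this neighborhood. Let $\zeta_\alpha$ be the conformal map of the $\alpha$th ellipse onto the unit disc, with value zero and positive derivative at $\hat\Theta_\alpha$.

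By uniqueness of this map, it is real on the real axis. By compactness, $r<1$. Thus (A1)–(A3) hold. The chain rule gives the $\zeta$-derivatives from the $\Theta$-derivatives of the same or lower order.

Some remapping is needed in general. Let the luminosity distance be the only parameter, and put $t=d_L/\hat d_L-1$. Then $h=\hat h/(1+t)$ and

$$
X_k^{\rm D}=\|\hat h\|\,\frac{|t|\,|1-(-t)^k|}{1+t}.
$$

Every even order has a false peak at $2\hat d_L$, of the kind that de Souza & Quartin (2025) see in the doublet. As $k\to\infty$, this expression tends to $X$ for $|t|<1$ and diverges for $t>1$. By dominated convergence, DALI then tends to the true posterior *cut off at* $2\hat d_L$.

**Waveform models.** On a fixed band, the amplitude and phase of TaylorF2 are built from powers and logarithms of the masses and their sum. They are polynomial in the spins and tidal deformabilities. The model is therefore covered on any box of positive masses.

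Distance, antenna patterns, spherical harmonics, arrival times and frequency cutoffs can be placed in $K_j$, normalized to their maxima. Only the intrinsic parameters are then expanded. A piecewise model is covered if each piece satisfies (A2) and (A3), with the switches placed in $K_j$. Models that interpolate in the parameters by splines are not covered.

**Measured data.** Theorem 1 is deterministic. It holds for the actual noise realization, with the integral read as the usual sum over frequency bins. The norm of the data enters the required order only through its logarithm. The expansion point may depend on the data and need not be the ML point.

**Wide priors.** At low order, $H_k$ may be inaccurate far from the peak. False modes can be excluded by using $X_k^+=X_k+\delta_k(|\zeta|)$ in place of $X_k$. By Equation (7),

$$
X\le X_k^+\le X+2\delta_k(|\zeta|),
$$

so the new likelihood never exceeds the true one. Both normalized densities are then at least $e^{-(X_k^+)^2/2}/Z$. For every $s\le r$ it follows that

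$$
\mathrm{TV}(P_k^+,P)\le\int\big[1-e^{-[(X_k^+)^2-X^2]/2}\big]dP
\le P(|\zeta|>s)+2\delta_k(s)\,[E+\delta_k(s)] .
$$

The last step uses $\int X\,dP\le E$. In this version, the extent of the posterior sets the order.

**Cost of a likelihood call.** Once its tensors are known, DALI needs no further sum over frequency bins. Polar DALI keeps this advantage in forecasts, under one more assumption.

- **(A4)** The band splits into $S$ intervals, each mapped affinely to $x\in[-1,1]$. On each, $A_j\sqrt{d\nu/dx}$ and $\Psi_j$ are holomorphic and bounded by $\mathcal B\ge2$, for $|\zeta|<1$ and $x$ inside a fixed ellipse with foci $\pm1$. In each detector, $K_j=c_j(\Theta)e^{-2\pi if\tau_j(\Theta)}$ on a frequency interval that may depend on $\Theta$, and $K_j=0$ elsewhere. Also $|2\pi f\tau_j|\le\mathcal B$.

**Proposition 1.** *Assume (A1)–(A4) in a forecast. Let $0<\epsilon<1/2$, $L_*=\ln(\mathcal BJS/\epsilon)$ and $n_k=\binom{N+k}{k}$. After storing $O(SJL_*n_k)$ derivative values, one can compute $X_k^2$ to within $\epsilon$, anywhere in the prior, in*

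$$
O(SJL_*n_k+SJ^2L_*^6)
$$

*operations of exact arithmetic, counting an exponential as one operation. This adds at most $\epsilon$ to the error of the posterior.*

The proof is in Appendix A. The signal duration enters only through logarithms, and no restriction to small dephasing is needed.

## 4. Results

### 4.1. Comparison with DALI

The weakness of Equation (2) comes from an algebraic fact. It extends the familiar dominance of the last term in a truncated exponential series with a large argument.

**Lemma 1.** *Let $w(t)=\sum_{n\ge1}w_nt^n$ and $e^{w(t)}=\sum_{n\ge0}c_nt^n$. Suppose $|w_n|\le MR^n$ for $1\le n\le k$, where $M>0$ and $R\ge1$. If $|w_1|^2\ge12kMR^2$, then*

$$
|c_1+\dots+c_k|\ge4^{k-1}|w_1| . \tag{9}
$$

*Proof.* Put $\kappa=2k/|w_1|$. Since $|w_1|\le MR$, the hypothesis gives $|w_1|\ge12kR$, so $\kappa R\le1/6$.

We show by induction that $|c_{n-1}|\le\kappa|c_n|$ for $1\le n\le k$. Differentiating $e^w$ gives $nc_n=\sum_{m=1}^nmw_mc_{n-m}$. The earlier steps of the induction give $|c_{n-m}|\le\kappa^{m-1}|c_{n-1}|$. Since $\sum_{m\ge2}my^{m-1}\le3y$ for $0\le y\le1/6$,

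$$
n|c_n|\ge|c_{n-1}|\,\big(|w_1|-3MR^2\kappa\big)\ge\tfrac12|w_1|\,|c_{n-1}| .
$$

This completes the induction.

As $\kappa\le1/6$ and $c_1=w_1$, the sum in Equation (9) has modulus at least $\frac45|c_k|\ge\frac45\,6^{k-1}|w_1|$. This suffices for $k\ge2$, and $k=1$ is an identity. ∎

For a single harmonic, take $w(t)=\ln[h(\hat\Theta+t\theta)/\hat h]$. Then $\hat hw_1$ is the residual assigned by the FM at a given frequency, and $\hat h(c_1+\dots+c_k)$ is the one assigned by DALI.

On a curved ridge or at a secondary mode, the true residual is small while $w_1$ can be large. Lemma 1 then says that DALI rejects the point more strongly than the FM does. This is consistent with the underestimated uncertainties noted in Section 1, although we do not claim that it is their only cause.

To state the consequence for the posterior, consider forecasts for the family

$$
h=\rho\,a(f)\exp\big[u(f;\theta)+i\Phi\,\psi(f;\theta)\big],\qquad\|a\|=1 . \tag{10}
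$$

Here $u$ and $\psi$ are fixed functions that vanish at $\theta=0$, and $\psi$ is real for real $\theta$. We assume that both are holomorphic and bounded by $B$ on some polydisc $|\theta|<b$. Write $\psi_1=\psi_{,\alpha}\theta_\alpha$. The null space of the phase part of the FM is

$$
V=\{\theta\in\mathbb R^N:\|a\psi_1\|=0\}.
$$

**Theorem 2.** *Let the prior have bounded support and a density bounded away from zero near $\theta=0$. For every $\sigma>0$ there are $c,C>0$ such that*

$$
P_k^{\rm D}\big(\operatorname{dist}(\theta,V)\ge\sigma\big)\le Ce^{-c\rho^2\Phi^2}
$$

*for all $\rho\ge1$, $\Phi\ge C$ and $1\le k\le c\Phi$.*

*Proof.* Choose $R\ge1$ with $|\theta|\le Rb$ on the support of the prior. Put $w(t)=u(f;t\theta)+i\Phi\psi(f;t\theta)$. Cauchy's estimate gives $|w_n|\le2B\Phi R^n$ and $|u_{,\alpha}\theta_\alpha|\le BR$.

The seminorm $\|a\psi_1\|$ has kernel $V$. Hence there is $\lambda>0$ such that $\|a\psi_1\|\ge2\lambda$ whenever $\operatorname{dist}(\theta,V)\ge\sigma$. For such $\theta$, let $G$ be the set of frequencies where $|\psi_1|\ge\lambda$. Then $\int_G|a\psi_1|^2d\nu\ge3\lambda^2$.

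If $\Phi\ge2BR/\lambda$, then $|w_1|\ge\Phi|\psi_1|/2$ on $G$. Lemma 1 applies there for all $k\le\lambda^2\Phi/(96BR^2)$, and gives

$$
(X_k^{\rm D})^2\ge\tfrac34\lambda^2\rho^2\Phi^2 .
$$

It remains to bound the normalization. By the Schwarz lemma, $|u+i\Phi\psi|\le2B$ for complex $|\theta|<b/\Phi$. For $|\theta|\le sb/\Phi$, Cauchy's estimate therefore gives $|c_n|\le e^{2B}s^n$. With $s=e^{-2B}/(2\rho)$, we obtain $X_k^{\rm D}\le1$ on this cube, for every $k$.

The DALI evidence is thus at least a constant times $(\rho\Phi)^{-N}$. The probability in the theorem is at most a constant times $(\rho\Phi)^Ne^{-3\lambda^2\rho^2\Phi^2/8}$, which proves the claim. ∎

Schillings et al. (2020) showed that the Laplace approximation cannot follow a curved set of maxima. Theorem 2 shows that DALI shares this defect at every order up to $c\Phi$.

As an example, take $u=0$ and $\psi=x(f)(\theta_2-\theta_1^2)$, with $x$ bounded and $\|ax\|>0$. Let the prior be uniform on $[-\frac12,\frac12]^2$. Then $V$ is the line $\theta_2=0$, while the true likelihood is constant on the parabolas $\theta_2-\theta_1^2=\text{const}$.

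For $\sigma\le1/4$, any such parabola that meets the strip $|\theta_2|\le\sigma$ stays inside the square. It lies in the strip for at most a fraction $2\sqrt{2\sigma}$ of the range of $\theta_1$. The true posterior therefore gives the strip a probability of at most $2\sqrt{2\sigma}$, while DALI gives it a probability tending to one.

Since $\sigma$ is arbitrary, $\mathrm{TV}(P_k^{\rm D},P)\to1$ as $\Phi\to\infty$ whenever $k=o(\Phi)$. Polar DALI with $\zeta=\theta$ is exact at $k=2$.

There is also a gain at low order for a single regular peak.

**Proposition 2.** *In Equation (10), suppose $V\ne\mathbb R^N$. Let the prior be uniform on $|\theta|\le W/\Phi$, a window that shrinks with the peak. Fix $W$, $\rho$ and $k\ge1$, and let $\Phi\to\infty$. Then $\mathrm{TV}(P_k,P)=O(\Phi^{-k})$, while $\mathrm{TV}(P_k^{\rm D},P)$ tends to a positive limit.*

*Proof.* Take $\zeta=\theta/b$. Theorem 1 applies with $r=W/(b\Phi)$, amplitude bound $\rho e^B$ and phase bound $\max(1,B\Phi)$. Since $E\le2\rho e^B$, the first claim follows.

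For the second, set $y=\Phi\theta$ and $v=\psi_{,\alpha}y_\alpha$. Uniformly for $|y|\le W$,

$$
X^2\to\rho^2\|a(e^{iv}-1)\|^2,\qquad
(X_k^{\rm D})^2\to\rho^2\Big\|a\sum_{n=1}^k\frac{(iv)^n}{n!}\Big\|^2 .
$$

The first limit is bounded and analytic on $\mathbb R^N$. The second is a nonconstant polynomial. They cannot differ by a constant on an open set, so the limiting posteriors differ. ∎

In this limit, polar DALI with first derivatives alone is more accurate than DALI of any fixed order.

### 4.2. Optimality

We now compare with arbitrary methods. Consider forecasts with $K_j=1$ and with parameters $\zeta$ uniform on $[-r,r]^N$. A method *succeeds* if its output is within $\epsilon$ of the posterior, in total variation, for every waveform satisfying (A2) and (A3).

An *evaluation* returns the $A_j$ and $\Psi_j$, or one partial derivative of them, at one real point and at all frequencies. Polar DALI of order $k$ uses $\binom{N+k}{k}$ evaluations, and the DALI tensors involve the same number of strain derivatives.

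**Theorem 3.** *Fix $N$, $r$ and $0<\epsilon<1/2$, and put $L=\ln(\rho\Phi)$. The following hold for all sufficiently large $\rho$, uniformly in $\Phi\ge1$.*

1. *Polar DALI succeeds at order $[L+O(\ln L)]/\ln(1/r)$, with $O(L^N)$ evaluations.*
2. *For fixed $0<\eta<1$, no method succeeds that uses only derivatives at $\zeta=0$ of order at most $(1-\eta)L/\ln(1/r)$.*
3. *There is $c>0$ such that no deterministic algorithm succeeds with fewer than $cL^N$ evaluations, even if it chooses the points and derivatives adaptively.*

*For DALI, the following holds for every $\rho\ge1$.*

4. *Let $\theta(\zeta)$ be any fixed continuous one-to-one change of parameters with $\theta(0)=0$, analytic with nonsingular Jacobian near $0$. There are $c,C>0$ such that DALI in the parameters $\theta$ fails whenever $\Phi\ge C$ and $1\le k\le c\Phi$.*

Part 1 follows from Equations (5) and (8). The other parts are proved in Appendix B. Table 1 collects the results.

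The linear growth in part 4 is sharp. On the polydisc we have $|h|\le e^\Phi\sum_ja_j$. Applying Equation (6) to $h$ itself, followed by the second half of the proof of Theorem 1, shows that DALI in the variables $\zeta$ succeeds at order $O(\Phi+\ln\rho)$.

**Table 1.** Worst-case requirements for a fixed posterior error, with $L=\ln(\rho\Phi)$.

| Method | Derivative order | Number of derivatives or evaluations |
|---|---|---|
| DALI, any fixed parameters | $\Omega(\Phi)$ | $\Omega(\Phi^N)$ |
| Polar DALI | $(1+o(1))\,L/\ln(1/r)$ | $O(L^N)$ |
| Any single-point method | $\ge(1-o(1))\,L/\ln(1/r)$ | $\Omega(L^N)$ |
| Any deterministic algorithm | not applicable | $\Omega(L^N)$ |

## 5. Conclusion

Derivatives at one point are enough to reconstruct a GW posterior, including its curved degeneracies and secondary modes. DALI uses them inefficiently, because it must reproduce the oscillation of the strain with a polynomial. Expanding the amplitudes and phases lowers the worst-case order from linear to logarithmic in the phase range, and the logarithm is optimal.

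This addresses the three matters raised by Wang et al. (2022). A given accuracy costs $\Theta(\ln^N\rho\Phi)$ derivatives. No fixed choice of parameters removes the obstruction for DALI. No ML point is needed to analyze measured data.

The results have limits. They require analytic amplitudes and phases, and access to the separate harmonics. The number $\Phi$ is a bound on a complex domain and can exceed the dephasing on the prior itself. The lower bounds of Theorem 3 concern the worst case, so low-order DALI may still suffice for a particular source.

The polylogarithmic cost per call is proved only for forecasts, and its exponent is crude. With measured noise, Equation (4) still needs a frequency sum or a compression of it. As with DALI, the approximate posterior must still be sampled. We have made no numerical tests, so the orders and run times needed for specific waveform models remain to be measured.

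## Appendix A. Evaluating the forecast likelihood

We prove Proposition 1 with the adaptive form of the method of Levin (1982). Chen et al. (2022) showed that this method remains valid at stationary points. We claim no novelty for the quadrature, and give the count we need for completeness. Constants depend only on $r$ and the ellipse.

**Reduction to polynomials.** Suppose a function is holomorphic and bounded by $M_0$ inside the ellipse with foci $\pm1$ and semiaxis sum $\gamma$. Its Chebyshev interpolant of degree $d$ then has error at most $4M_0\gamma^{-d}/(\gamma-1)$ on $[-1,1]$ (Trefethen 2013, Theorem 8.2).

By Equation (6), this applies to $A_j^{[k]}\sqrt{d\nu/dx}$ and $\Psi_j^{[k]}$ with $M_0=\mathcal B/\sqrt{1-r^2}$. Interpolating them at degree $d=O(L_*)$, in both $H_k(\Theta)$ and $\hat h=H_k(\hat\Theta)$, changes $X_k^2$ by at most $\epsilon/2$. Derivatives are needed only at the interpolation nodes, and forming the nodal values costs $O(SJdn_k)$.

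We are left with at most $4SJ^2$ integrals. After rescaling, each has the form $\int_{-1}^1q(x)e^{ip(x)}dx$. Here $q$ is a polynomial of degree at most $2d$, and $p$ is a real polynomial of degree at most $d$. Both are bounded on $[-1,1]$ by some $M\ge1$ with $M=O(\mathcal B^2)$. We compute each integral to accuracy $\eta=\epsilon/(8SJ^2)$.

**Subdivision.** On a cell $[x_0-s,x_0+s]$, put

$$
\beta(y)=q(x_0+sy),\qquad \varphi(y)=p(x_0+sy),\qquad \varphi'(y)=\sum_n\omega_ny^n .
$$

Starting from $[-1,1]$, bisect each cell until

$$
\sum_{n\ge1}4^n|\omega_n|\le\tfrac14\max(1,|\omega_0|). \tag{11}
$$

If $p'$ is constant, the first cell is accepted. Otherwise, suppose every root of $p'$ is at least $20ds$ from $x_0$. Factoring $p'$ bounds the left side of Equation (11) by

$$
|\omega_0|\Big[\Big(1+\frac1{5d}\Big)^d-1\Big]\le\frac{|\omega_0|}{4} .
$$

Only $O(d^2)$ cells are therefore rejected at each level.

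Markov's inequality for polynomials gives $|\omega_n|\le M(sd^2)^{n+1}/n!$. Every cell with $sd^2\le1/(8M)$ is thus accepted. There are $O(L_*)$ levels and $O(L_*^3)$ cells in all.

**One cell.** Let $y_*=4i$ if $\omega_0\ge0$, and $y_*=-4i$ otherwise. The entire function

$$
U(y)=\int_{y_*}^y\beta(t)\,e^{i[\varphi(t)-\varphi(y)]}\,dt
$$

solves $U'+i\varphi'U=\beta$.

For $|y|\le2$, the segment from $y$ to $y_*$ lies in $|t|\le4$ and has length at most 6. Its direction is within $30^\circ$ of that of $y_*$. By Equation (11), the derivative of $\operatorname{Im}\varphi$ along it is at least

$$
\tfrac{\sqrt3}2|\omega_0|-\tfrac14\max(1,|\omega_0|)\ge-\tfrac14 .
$$

Bernstein's growth inequality gives $|q(x)|\le M(4+\sqrt{17})^{2d}\le81^dM$ for complex $|x|\le4$. The same bound holds for $\beta$ on $|t|\le4$. Hence $|U|\le6e^{3/2}\,81^dM$ on $|y|\le2$.

On $[-1,1]$ we have $|\varphi'|\le d^2M$. The Taylor polynomial of $U$ of degree $n$ therefore solves the differential equation there with residual $O(81^dM(n+d^2M)2^{-n})$. This is at most $\eta/2$ for some $n=O(L_*)$.

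Let $U_n$ be the polynomial of degree $n$ that minimizes the $L^2$ norm of the residual. It is found by least squares in $O(L_*^3)$ operations, and its residual has $L^1$ norm at most $\eta$. The number $s\,[U_ne^{i\varphi}]_{-1}^{1}$ is then within $s\eta$ of the integral over the cell.

The half-lengths $s$ sum to one, so each integral is obtained to accuracy $\eta$ in $O(L_*^6)$ operations. Finally, an error of $\epsilon$ in $X_k^2$ changes the normalized density by a factor between $e^{-\epsilon}$ and $e^{\epsilon}$. The total variation distance is then at most $1-e^{-\epsilon}\le\epsilon$. ∎

## Appendix B. Lower bounds

Parts 2 and 3 of Theorem 3 use the adversary argument of information-based complexity (Traub et al. 1988). If a method cannot distinguish two waveforms whose posteriors are more than $2\epsilon$ apart, it fails on one of them.

**Test waveforms.** Fix $h_0$ with $\|h_0\|=\rho$. Let $x(f)$ be the cumulative fraction of $\rho^2$, rescaled to $[-1,1]$. It is uniformly distributed under $|h_0|^2d\nu/\rho^2$.

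Let $p$ be a real polynomial with $p(0)=0$ and $|p|\le\Phi$ on the polydisc. The waveform $h_0e^{ixp(\zeta)}$ satisfies (A2) and (A3), and has $X^2=2\rho^2(1-\sin p/p)$. Therefore

$$
\tfrac14\rho^2\min(p^2,4)\le X^2\le\tfrac13\rho^2p^2 . \tag{12}
$$

We also use $m(s)=s(r-s)^2/4$, which satisfies $|m(s)|\le|s|$ on the unit disc.

**Proof of part 2.** Let $k=\lfloor(1-\eta)L/\ln(1/r)\rfloor$, and take

$$
p_0=\tfrac12m(\zeta_1),\qquad p_1=p_0+\tfrac12\Phi\,\zeta_1^{k+1}.
$$

Both are admissible, and they agree through order $k$. Fix $s\in(0,r)$ so close to $r$ that $(1-\eta)\ln(1/s)\le(1-\eta/2)\ln(1/r)$. Then $\rho\Phi s^{k+1}\ge s\rho^{\eta/2}$.

Consider $p_0$. On $[-r,s]$, $|p_0|$ is at least a constant times $|\zeta_1|$. By Equation (12), this region contributes $O(\rho^{-1})$ to the evidence. For $r-\rho^{-1/2}\le\zeta_1\le r$ we have $X\le1$, which contributes at least a constant times $\rho^{-1/2}$. Hence $P(\zeta_1\ge s)\to1$.

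Consider $p_1$. For large $\rho$ we have $(k+1)\ln\rho\ge L$, so $X\le1$ on $|\zeta_1|\le1/\rho$. The evidence is at least a constant times $1/\rho$. On $\zeta_1\ge s$ we have $p_1\ge\Phi s^{k+1}/2$, so $X^2\ge s^2\rho^\eta/16$. Hence $P(\zeta_1\ge s)\to0$.

The distance between the two posteriors tends to $1>2\epsilon$, uniformly in $\Phi$. ∎

**Proof of part 3.** We first bound the set on which a polynomial is small. Let $Q$ have degree at most $d$ in each variable, and maximum modulus 1 on the closed polydisc. We claim that

$$
\int\ln\frac1{|Q|}\,d\Pi\le D\equiv Nd\ln\frac{3e}r . \tag{13}
$$

In one variable, let $s_i$ be the roots. For complex $|w|\le1$ and real $|s|\le r$,

$$
\frac{|Q(w)|}{|Q(s)|}\le\prod_i\Big(1+\frac2{|s-s_i|}\Big).
$$

The mean over $s$ of the logarithm of each factor is largest for $s_i=0$. There it is at most $r^{-1}\int_0^r\ln(3/s)\,ds=\ln(3e/r)$. In $N$ variables, start from a point where $|Q|=1$ and replace its coordinates by uniform real ones, one at a time. This proves Equation (13).

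Fix $\eta>0$ with $1-2\eta>2\epsilon$. Put $\ell=\lceil2D/\eta\rceil$ and $t=(\eta r/2)^\ell$. Choose the largest $d$ for which $t\ge1/(\rho\Phi)$. Then $d=\Theta(L)$.

Run the algorithm on the waveform with $p=0$, whose posterior is the prior. Suppose it makes fewer than $(d+1)^N$ evaluations. Each defines a real linear functional of $p$. By counting dimensions, there is a nonzero real $Q$, normalized as above, such that all these functionals vanish on

$$
p=\frac{\zeta_1^\ell\,Q}{\rho t}.
$$

This $p$ is admissible. The algorithm receives the same answers for it, and so returns the same output.

On $|\zeta_1|\le\eta r/2$ we have $\rho|p|\le1$, so $Z\ge e^{-1/6}\eta/2$. Now let $G$ be the set where $|\zeta_1|\ge\eta r$ and $|Q|\ge e^{-D/\eta}$. The integrand in Equation (13) is nonnegative, so $\Pi(|Q|<e^{-D/\eta})\le\eta$, and $\Pi(G)\ge1-2\eta$. On $G$,

$$
\rho|p|\ge2^\ell e^{-D/\eta}\ge(4/e)^{D/\eta}\to\infty .
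$$

Equation (12) then gives $P(G)\to0$. The two posteriors are at distance at least $1-2\eta-o(1)$, which exceeds $2\epsilon$ for large $\rho$. ∎

**Proof of part 4.** Split the band into $N$ parts, each carrying a fraction $1/N$ of $\rho^2$ and each with its own variable $x$. On the $\alpha$th part, take $h=h_0e^{i\Phi x\,m(\zeta_\alpha)}$. This waveform is admissible.

Its posterior factorizes, and the likelihood of $\zeta_1$ depends only on $|m(\zeta_1)|$. For small $\sigma$, the values of $|m|$ on $|\zeta_1|\le\sigma$ lie in $[0,\sigma]$. Since $m'(0)\ne0$, this region contributes a bounded amount to the prior density of $|m|$. The double zero at $r$ contributes at least a constant times $\sigma^{-1/2}$ on the same interval.

Thus $P(|\zeta_1|\le\sigma)=O(\sqrt\sigma)$, uniformly in $\rho$ and $\Phi$. Fix $\sigma$ so that this probability is at most $1/4$.

In the parameters $\theta$, the waveform has the form of Equation (10), with $u=0$ and $V=\{0\}$. The map $\theta(\zeta)$ is continuous and one-to-one on a compact set, so $|\zeta_1|\ge\sigma$ implies $|\theta|\ge\sigma'$ for some $\sigma'>0$.

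By Theorem 2, DALI assigns this set a probability of at most $1/4$ when $\Phi\ge C$ and $k\le c\Phi$. Its true probability is at least $3/4$. The error is therefore at least $1/2>\epsilon$. ∎
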